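# Global well-posedness of the intrinsic aggregation equation across the cut locus

Claude

*Autonomous unpublished manuscript*

**Abstract.** The aggregation equation with a potential depending on geodesic distance was known to be well posed only while no two points of the support are cut points of each other. We remove this restriction. For attractive potentials on every closed Riemannian manifold, we prove global existence, uniqueness, stability and the mean-field limit for all densities satisfying an Osgood condition, in particular for all bounded densities. Explicit examples show that this condition is sharp. On the sphere we treat potentials of arbitrary sign and a class of singular data, and we prove consensus without a hemisphere assumption.

## 1. Previous results

On a Riemannian manifold $M$ with distance $d$, consider
$$
\partial_t\rho+\operatorname{div}(\rho v)=0,\qquad v_t(x)=-\int\nabla_xK(x,y)\,d\rho_t(y),\qquad K(x,y)=g(d(x,y)^2). \tag{1}
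$$
As in [1], the $\rho_t$ are probability measures and $g'$ is locally Lipschitz on $[0,\infty)$. The force is in general singular on
$$\mathrm{Cut}=\{(x,y): y\text{ is a cut point of }x\}.$$
To my knowledge, the best previous results are the following.

* Fetecau, Park and Patacchini [1] proved local well-posedness in a spherical cap of radius less than $\pi/2$, and in a half-cylinder. In such a cap they proved global well-posedness when $g'\ge0$, and consensus under further assumptions.
* Fetecau and Patacchini [2] treated small convex subsets of general manifolds, and Cartan–Hadamard manifolds of bounded curvature.
* Fetecau and Park [3] obtained global well-posedness for attractive potentials, and consensus for strictly attractive ones, in balls of radius less than $\min\{\operatorname{inj}(M)/2,\pi/(2\sqrt\mu)\}$. Here $\mu$ is an upper curvature bound.
* Sánchez García [4] proved short-time existence on compact manifolds for densities such that $\operatorname{supp}\rho_0\times\operatorname{supp}\rho_0$ is at positive distance from $\mathrm{Cut}$.

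None of these results applies to a positive density on a closed manifold.

For rough convolution kernels in flat space, see [5, 6]. In statistics, Qiu, Yao and Yu [7] recently proved that averages of the Riemannian logarithm against continuous densities are $C^1$. They also showed that the cut loci of points in an $r$-ball sweep out volume $O(r)$. Lemma 2 below is a related estimate in which both endpoints move. Its proof uses no structure theory of the cut locus.

## 2. New results

Unless stated otherwise, $M$ is smooth, closed, connected and $n$-dimensional. Embed it isometrically in a Euclidean space, so that $|x-y|\le d(x,y)\le C|x-y|$. Diameters and the Wasserstein distances $W_1,W_2$ refer to $|x-y|$. Constants $c,C>0$ depend only on the embedded manifold and on $g$.

Let $\mathcal G$ be the compact space of constant-speed minimizing geodesics $\gamma:[0,1]\to M$, and let $\mathcal G(x,y)$ consist of those from $x$ to $y$. Write $\gamma^-$ for the reversed geodesic, and put
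$$b_\gamma=2g'(|\dot\gamma(0)|^2)\,\dot\gamma(0).$$
The set $\mathrm{Cut}$ is closed and symmetric, and its sections have volume zero. Off $\mathrm{Cut}$, the geodesic is unique and depends smoothly on its endpoints, and $b_\gamma=-\nabla_xK(x,y)=:b(x,y)$.

**Definition.** A *solution* is a narrowly continuous curve in $\mathcal P(M)$ satisfying $\partial_t\rho+\operatorname{div}(\rho v)=0$ in distributions, where $v_t(x)=\int b_t(x,y)\,d\rho_t(y)$ for some Borel function
$$b_t(x,y)\in\operatorname{conv}\{b_\gamma:\gamma\in\mathcal G(x,y)\}.$$
It is *reciprocal* if one can take $(b_t(x,y),b_t(y,x))\in\operatorname{conv}\{(b_\gamma,b_{\gamma^-}):\gamma\in\mathcal G(x,y)\}$.

For densities, the choice on $\mathrm{Cut}$ is irrelevant and this is the usual distributional meaning of (1). The solutions of [1], which are push-forwards of $\rho_0$ by the unique flow of $v$, are included.

We use two sign conditions. Neither restricts the potential at short range.

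* **(A)** $g'(d(x,y)^2)\ge0$ on a neighbourhood of $\mathrm{Cut}$.
* **(R)** $g'(d(x,y)^2)\le0$ on a neighbourhood of $\mathrm{Cut}$.

Define
$$\Phi_\mu(r)=\sup\{\mu(A):\operatorname{vol}A\le r\}.$$
For a density, this is the integral over $[0,r]$ of its decreasing rearrangement, and so it is concave.

**Theorem 1 (all closed manifolds).**

(a) For every $g$ and every $\rho_0\in\mathcal P(M)$ there is a global reciprocal solution.

(b) Assume (A), and let $\rho_0$ be a density with
$$\int_0^1\frac{dr}{\Phi_{\rho_0}(r)}=\infty. \tag{2}$$
Then there is exactly one solution starting from $\rho_0$. Its velocity is continuous and generates a unique global flow $X_t$ of homeomorphisms, and $\rho_t=(X_t)_\#\rho_0$. Every solution $\sigma$, with arbitrary initial measure, satisfies
$$\int_{W_1(\rho_0,\sigma_0)}^{W_1(\rho_t,\sigma_t)}\frac{dr}{\Phi_{\rho_0}(r)}\le e^{Ct}-1. \tag{3}$$
If $\rho_0$ is bounded, then $\|\rho_t\|_\infty\le e^{Ct}\|\rho_0\|_\infty$ and
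$$W_1(\rho_t,\sigma_t)\le\exp\big(\|\rho_0\|_\infty(e^{Ct}-1)\big)\,W_1(\rho_0,\sigma_0).$$

(c) For every $g$ and every bounded density $\rho_0$, the solution is unique for $t\le c/\|\rho_0\|_\infty$. On this interval $\|\rho_t\|_\infty\le2\|\rho_0\|_\infty$, and $W_1(\rho_t,\sigma_t)\le CW_1(\rho_0,\sigma_0)$ for every solution $\sigma$.

(d) Under (R), any two reciprocal solutions satisfy $W_2(\rho_t,\sigma_t)\le e^{Ct}W_2(\rho_0,\sigma_0)$.

The main assertion is (b). Part (d) is the classical semiconvexity argument [8, 9], included to complete the picture.

**Mean-field limit.** Let particles satisfy $\dot x_i=\frac1N\sum_j\beta_{ij}(t)$, with measurable $\beta_{ij}\in\operatorname{conv}\{b_\gamma:\gamma\in\mathcal G(x_i,x_j)\}$. Their empirical measure is a solution: define $b_t$ by averaging the $\beta_{ij}$ over coinciding particles. Thus (3) gives a quantitative mean-field limit on every bounded time interval, with no separation assumption.

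**Theorem 2 (sharpness).** Let $M=(\mathbb R/2\pi\mathbb Z)\times(\mathbb R/\mathbb Z)^{n-1}$, $n\ge1$, and $K=d^2/2$. Let $\Phi$ be continuous, concave and strictly increasing on $[0,r_0]$, with $\Phi(0)=0$ and $\int_0^{r_0}dr/\Phi(r)<\infty$. Then some density $\rho_0$ with $\Phi_{\rho_0}=\Phi$ near $0$ has a continuum of absolutely continuous global solutions.

For example, $e^{\rho_0}\in L^1$ implies (2), by Jensen's inequality. Taking $\Phi(r)=r\log^{1+\eta}(1/r)$ shows that, for each $\beta<1$, the condition $e^{\rho_0^\beta}\in L^1$ does not imply uniqueness.

On the sphere more data are admissible. Put
$$\Psi_\mu(r)=\sup\{\mu(A):\operatorname{diam}A\le r\},\qquad\Theta_\mu(r)=\int_0^1\Psi_\mu(r/s)\,ds.$$

**Theorem 3 (the whole sphere, every potential).** Let $M=\mathbb S^k\subset\mathbb R^{k+1}$.

(a) If $g'(\pi^2)\le0$, every $\rho_0\in\mathcal P(\mathbb S^k)$ has exactly one global reciprocal solution, and the estimate of Theorem 1(d) holds.

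(b) If $g'(\pi^2)>0$ and $\int_0^1dr/\Theta_{\rho_0}(r)=\infty$, there is exactly one global solution. It is the push-forward of $\rho_0$ by a unique flow, and (3) holds with $\Theta_{\rho_0}$ in place of $\Phi_{\rho_0}$. This covers all measures with $\Psi_{\rho_0}(r)=O(r)$, in particular all densities in $L^{k/(k-1)}$.

(c) For $K=d^2/2$ and each $\eta>0$, uniqueness fails for some measure with $\Psi_{\rho_0}(r)=O(r\log^{1+\eta}(1/r))$.

**Theorem 4 (consensus beyond the hemisphere).** Let $M=\mathbb S^k$ with $k\ge2$, let $g'>0$ on $[0,\pi^2]$, and put $F(\theta)=g(\theta^2)$.

(a) There is $\varepsilon=\varepsilon(k,g)>0$ such that every bounded density with $|\int x\,d\rho_0|\ge1-\varepsilon$ satisfies
$$W_1(\rho_t,\delta_p)=O(e^{-ct})\quad\text{for some }p\in\mathbb S^k. \tag{4}$$

Assume also that $g$ is real analytic near $[0,\pi^2]$ and that $F''(\theta)\sin\theta<(k-1)F'(\theta)$ on $(0,\pi)$. Both conditions hold for $K=d^2$.

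(b) For every $N$ and almost every initial configuration, the $N$ particles never form an antipodal pair and converge to a common point.

(c) There is a $W_1$-open dense subset of $\mathcal P(\mathbb S^k)$ in which every bounded density satisfies (4).

Section 5 also extends global existence and uniqueness to complete noncompact manifolds. Two questions remain open here: global uniqueness on general manifolds when neither (A) nor (R) holds, and optimality of the exponent $k/(k-1)$ within the $L^p$ scale for $k\ge2$.

## 3. Geometric estimates

Put $q=d^2/2$. For $\gamma\in\mathcal G$ write
$$x=\gamma(0),\quad y=\gamma(1),\quad u=\dot\gamma(0),\quad w=\dot\gamma(1),\quad a=2g'(d(x,y)^2).$$
Then $b_\gamma=au$ and $b_{\gamma^-}=-aw$. Tildes refer to a second geodesic $\tilde\gamma\in\mathcal G$, and $\Delta=|x-\tilde x|+|y-\tilde y|$. Since the geodesic flow is smooth and $g'$ is locally Lipschitz,
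$$|u-\tilde u|\le C(|w-\tilde w|+|y-\tilde y|),\qquad|b_\gamma-b_{\tilde\gamma}|\le C|u-\tilde u|,\qquad|a-\tilde a|\le C\Delta. \tag{5}$$

**Lemma 1.** For all $x',y'\in M$,
$$q(x',y')\le q(x,y)-u\cdot(x'-x)+w\cdot(y'-y)+C(|x'-x|+|y'-y|)^2. \tag{6}$$
Moreover,
$$Q:=(b_\gamma-b_{\tilde\gamma})\cdot(x-\tilde x)+(b_{\gamma^-}-b_{\tilde\gamma^-})\cdot(y-\tilde y)$$
satisfies $Q\ge-C\Delta^2$ under (A), and $Q\le C\Delta^2$ under (R).

*Proof.* Inequality (6) is the standard semiconcavity of $q$. For small ambient vectors $\xi,\zeta$, apply the nearest-point projection onto $M$ to the curve $\gamma(s)+(1-s)\xi+s\zeta$. The energy of the projected curve has uniformly bounded second derivatives in $(\xi,\zeta)$. At $(0,0)$ its value is $q(x,y)$, and its differential is $-u\cdot\xi+w\cdot\zeta$ by the first variation formula. Taking $\xi=x'-x$ and $\zeta=y'-y$ proves (6) for small displacements. For the others, enlarge $C$.

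Apply (6) at $\gamma$ with target $(\tilde x,\tilde y)$, and at $\tilde\gamma$ with target $(x,y)$. Adding gives
$$Q_0:=(u-\tilde u)\cdot(x-\tilde x)-(w-\tilde w)\cdot(y-\tilde y)\ge-C\Delta^2.$$
By (5), $Q=aQ_0+O(\Delta^2)$. This proves both claims when $(x,y)$ lies in the neighbourhood of $\mathrm{Cut}$ where $a$ has the prescribed sign. Outside that neighbourhood, smooth dependence on the endpoints and compactness give $|Q_0|\le C\Delta^2$. ∎

For $r\ge0$, define the oscillation
$$\omega_r(x,y)=\max\{|u-\tilde u|+|w-\tilde w|:\ \gamma\in\mathcal G(x,y),\ \tilde\gamma\in\mathcal G,\ |x-\tilde x|\le r,\ |y-\tilde y|\le r\}.$$
It is bounded, symmetric in $(x,y)$, nondecreasing in $r$, and jointly upper semicontinuous.

**Lemma 2 (key estimate).** For every $x\in M$, every $r\ge0$ and every probability density $\mu$,
$$\int\omega_r(x,y)\,d\operatorname{vol}(y)\le Cr,\qquad\int\omega_r(x,y)\,d\mu(y)\le C\Phi_\mu(r).$$

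*Proof.* Since $\omega_0=0$ off $\mathrm{Cut}$, assume $r>0$. Fix $x$ and put $f=q(x,\cdot)$. Let $\gamma,\tilde\gamma$ attain $\omega_r(x,y)$, and let $e$ be the orthogonal projection of $\tilde w-w$ onto $T_yM$. Since $\tilde w\in T_{\tilde y}M$, its component normal to $T_yM$ is $O(r)$. So (5) gives a fixed $C_1\ge1$ with
$$\omega_r(x,y)\le C_1(|e|+r),\qquad Q_0\le C_1r(|e|+r). \tag{7}$$

For $z\in M$ we have two upper bounds:
$$f(z)\le f(y)+w\cdot(z-y)+C|z-y|^2,$$
$$f(z)\le f(y)+\tilde w\cdot(z-y)+Q_0+C(r+|z-y|)^2.$$
The first is (6) at $\gamma$. For the second, apply (6) at $\tilde\gamma$ with target $(x,z)$, and then bound $q(\tilde x,\tilde y)$ by (6) at $\gamma$.

Set $R=4C_1r$ and take $z=\exp_y\xi$ with $|\xi|\le R$. Then $z-y=\xi+O(R^2)$. The two bounds and (7) give
$$f(\exp_y\xi)-f(y)-w\cdot\xi\le\min\{0,\ e\cdot\xi+R|e|/4\}+CR^2.$$
On the part of the ball where $e\cdot\xi\le-R|e|/2$, the minimum is at most $-R|e|/4$. This part occupies at least a fixed fraction of the ball.

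Let $\bar f(y)$ be the average of $f(\exp_y\xi)$ over $\{\xi\in T_yM:|\xi|\le R\}$. Averaging yields
$$\bar f(y)-f(y)\le-\kappa R|e|+CR^2,\qquad\kappa=\kappa(n)>0.$$
By (7), therefore,
$$\omega_r(x,y)\le\frac{C_1}{\kappa R}\big(f(y)-\bar f(y)\big)+Cr.$$
The geodesic flow preserves the set $\{|\xi|\le R\}\subset TM$ and, by Liouville's theorem, the measure $d\xi\,d\operatorname{vol}(y)$. Hence $\int\bar f\,d\operatorname{vol}=\int f\,d\operatorname{vol}$. Integrating in $y$ proves the first estimate.

Now let $C$ exceed both $\sup\omega$ and the constant in the first estimate. By Jensen's inequality,
$$\int\omega_r(x,\cdot)\,d\mu\le\int_0^C\Phi_\mu\big(\operatorname{vol}\{\omega_r(x,\cdot)>s\}\big)\,ds\le C\Phi_\mu(r).\qquad∎$$

**Lemma 3.** On $\mathbb S^k$, $\ \omega_r(x,y)\le C\min\{1,r/|x+y|\}$, where the minimum means $1$ if $y=-x$.

*Proof.* We may assume $r<c|x+y|$ with $c$ small. If $\theta=d(x,y)\le\pi/2$, use smoothness off $\mathrm{Cut}$. Otherwise $u=\theta P/|P|$, where $P=y-(x\cdot y)x$ and $|P|=\sin\theta\ge|x+y|/\sqrt2$. Both $\theta$ and $P$ are Lipschitz in $(x,y)$, and
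$$\big|P/|P|-\tilde P/|\tilde P|\big|\le2|P-\tilde P|/|P|.$$
This bounds $|u-\tilde u|$. The bound for $|w-\tilde w|$ is symmetric. ∎

## 4. Two lemmas on solutions

We use the superposition principle [8, Theorem 8.2.1]: a narrowly continuous probability solution of a continuity equation with bounded Borel velocity on $[0,T]$ is the family of time marginals of a random integral curve of that velocity.

The next lemma is a weak–strong form of Dobrushin's coupling argument. The idea of integrating the oscillation of a discontinuous kernel against only one of the two solutions comes from Hauray [10] and Carrillo–Choi–Hauray–Salem [11].

**Lemma 4.** Let $\rho,\sigma$ be solutions on $[0,T]$. Let $\Theta:[0,\infty)\to[0,\infty)$ be continuous, concave, nondecreasing and positive on $(0,\infty)$. Suppose that, for a bounded measurable $L$,
$$\int\omega_r(x,y)\,d\rho_t(y)\le L(t)\Theta(r)\qquad(r\ge0,\ x\in\operatorname{supp}\rho_t).$$
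Then
$$\int_{W_1(\rho_0,\sigma_0)}^{W_1(\rho_t,\sigma_t)}\frac{dr}{\Theta(r)}\le C\int_0^tL(s)\,ds.$$

*Proof.* Represent $\rho$ and $\sigma$ by random integral curves $X$ and $Y$, glued so that $(X_0,Y_0)$ is $W_1$-optimal. Let $(X',Y')$ be an independent copy of the pair. Put $\delta=|X_t-Y_t|$, $\delta'=|X'_t-Y'_t|$ and $D(t)=\mathbb E\delta$.

Let $b_t,\tilde b_t$ be the kernels of the two solutions. By (5) and convexity,
$$|b_t(X_t,X'_t)-\tilde b_t(Y_t,Y'_t)|\le C\omega_{\max(\delta,\delta')}(X_t,X'_t)\le C\omega_\delta(X_t,X'_t)+C\omega_{\delta'}(X'_t,X_t).$$
The last two terms have the same expectation. Also, $X'_t$ has law $\rho_t$ and is independent of $(X_t,\delta)$. So for almost every $t$,
$$\dot D\le\mathbb E|\dot X_t-\dot Y_t|\le CL(t)\,\mathbb E\Theta(\delta)\le CL(t)\Theta(D).$$
Divide by $\Theta(D+\eta)$, integrate, and let $\eta\downarrow0$. Finally, $D(0)=W_1(\rho_0,\sigma_0)$ and $D(t)\ge W_1(\rho_t,\sigma_t)$. ∎

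Under (A), the singularity of the force can spread mass but cannot concentrate it.

**Lemma 5.** Under (A) there is a constant $\Lambda$ such that every solution satisfies
$$\Phi_{\rho_t}(r)\le\Phi_{\rho_0}(e^{n\Lambda t}r),\qquad\Psi_{\rho_t}(r)\le\Psi_{\rho_0}(e^{\Lambda t}r).$$

*Proof.* Lemma 1 with $\tilde y=y$, integrated in $y$, gives
$$(v_t(x)-v_t(\tilde x))\cdot(x-\tilde x)\ge-\Lambda|x-\tilde x|^2.$$
Hence any two integral curves satisfy $|X_0-\tilde X_0|\le e^{\Lambda t}|X_t-\tilde X_t|$.

For a Borel set $A$, let $A'$ be the set of starting points of integral curves that lie in $A$ at time $t$. Then $A'$ is an $e^{\Lambda t}$-Lipschitz image of a subset of $A$. Thus $\operatorname{diam}A'\le e^{\Lambda t}\operatorname{diam}A$, and its $n$-dimensional Hausdorff measure is at most $e^{n\Lambda t}\operatorname{vol}A$. By superposition, $\rho_t(A)\le\rho_0(B)$ for every Borel $B\supset A'$. Both claims follow. ∎

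## 5. Well-posedness

### Proof of Theorem 1

**(a)** Choose a Borel selection $\gamma_{xy}\in\mathcal G(x,y)$. Let $\lambda_{xy}$ give mass $\frac12$ to each of $\gamma_{xy}$ and $\gamma_{yx}^-$. For $h>0$, set $\mu_0=\rho_0$ and
$$v^j(x)=\iint b_\gamma\,d\lambda_{xy}(\gamma)\,d\mu_j(y),\qquad T_j(x)=\exp_x(hv^j(x)),\qquad\mu_{j+1}=(T_j)_\#\mu_j.$$
The curves $\rho_t^h=\mu_{\lfloor t/h\rfloor}$ satisfy $W_1(\rho_t^h,\rho_s^h)\le C(|t-s|+h)$. Along a subsequence $h\to0$, they converge locally uniformly to a Lipschitz curve $\rho_t$.

On $[0,\infty)\times\mathcal G$ put $\lambda^h=dt\otimes\iint\lambda_{xy}\,d\rho^h_t(x)\,d\rho_t^h(y)$. For smooth $\varphi$, Taylor's formula gives
$$\int\varphi\,d(\rho^h_t-\rho_0)=\int_{[0,t]\times\mathcal G}\nabla\varphi(\gamma(0))\cdot b_\gamma\,d\lambda^h+O(h(1+t)).$$
Since $\mathcal G$ is compact, a further subsequence of $\lambda^h$ converges weakly on bounded time intervals to some $\lambda$. The integrand is continuous on $\mathcal G$, so the identity passes to the limit.

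The measure $\lambda$ is invariant under reversal of geodesics, and its $(t,\gamma(0),\gamma(1))$-marginal is $dt\otimes\rho_t\otimes\rho_t$. Disintegrate it into probability measures $\lambda_{t,x,y}$ on $\mathcal G(x,y)$. After replacing these by $\lambda_{xy}$ on a symmetric Borel null set, $\lambda_{t,y,x}$ is always the reversal of $\lambda_{t,x,y}$. Then $b_t(x,y)=\int b_\gamma\,d\lambda_{t,x,y}$ makes $\rho$ a reciprocal solution.

**(b)** Let $\rho$ be any solution starting from $\rho_0$. By Lemma 5 and concavity, $\rho_t$ is a density and $\Phi_{\rho_t}\le e^{n\Lambda t}\Phi_{\rho_0}$. By Lemma 2, we may apply Lemma 4 with $\Theta=\Phi_{\rho_0}$ and $L(t)=Ce^{n\Lambda t}$. This proves (3), and (2) then gives uniqueness. The bounded case follows from $\Phi_{\rho_0}(r)\le\|\rho_0\|_\infty r$.

Lemma 2 and (5) also give
$$|v_t(x)-v_t(\tilde x)|\le Ce^{n\Lambda t}\Phi_{\rho_0}(|x-\tilde x|).$$
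For fixed $x$, the function $b(x,\cdot)$ is bounded and is continuous outside a $\rho_t$-null set. So $v$ is also continuous in $t$. By (2) and Osgood's theorem for ordinary differential equations, $v$ generates a unique flow of homeomorphisms. Superposition gives $\rho_t=(X_t)_\#\rho_0$.

**(c)** In the scheme of (a), put $m_j=\|\mu_j\|_\infty\ge1/\operatorname{vol}M$. By Lemma 2, $v^j$ is $Cm_j$-Lipschitz. The maps $(x,\xi)\mapsto(\exp_x(h\xi)-x)/h$ are Lipschitz on bounded subsets of $TM$, uniformly for $h\le1$. Hence
$$|T_jx-T_j\tilde x|\ge(1-Chm_j)|x-\tilde x|.$$
Thus $m_{j+1}\le m_j(1-Chm_j)^{-n}$ whenever $Chm_j<1$. For small $h$, induction gives $m_j\le2m_0$ while $jh\le c/m_0$. This bound passes to the limit. Lemmas 2 and 4, with $\Theta(r)=r$ and $L=Cm_0$, give stability and uniqueness.

**(d)** Use the coupling of Lemma 4, now $W_2$-optimal at time zero. Symmetrizing between the two copies expresses $\frac d{dt}\mathbb E\delta^2$ as
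$$\mathbb E\big[(b_t(X,X')-\tilde b_t(Y,Y'))\cdot(X-Y)+(b_t(X',X)-\tilde b_t(Y',Y))\cdot(X'-Y')\big].$$
By reciprocity, the integrand is a convex combination of quantities $Q$ from Lemma 1. It is therefore at most $C(\delta+\delta')^2$, and Gronwall's lemma applies. ∎

### Proof of Theorem 3(a) and (b)

**(a)** If $g'(\pi^2)<0$, then (R) holds. If $g'(\pi^2)=0$, then $|a|\le C|x+y|$. Lemma 3 and (5) then give $|b_\gamma-b_{\tilde\gamma}|\le C\Delta$, and hence $Q\le C\Delta^2$. In both cases Theorem 1(a) and the proof of Theorem 1(d) apply.

**(b)** Here (A) holds. For $r>0$ we have $\Theta_\mu(r)=\int\min\{1,r/s\}\,d\Psi_\mu(s)$, so $\Theta_\mu$ is concave. The hypothesis forces $\Psi_{\rho_0}(0+)=0$. By Lemma 5, $\rho_t$ therefore has no atoms. Lemmas 3 and 5 give, for $r>0$,
$$\int\omega_r(x,y)\,d\rho_t(y)\le C\int_0^1\rho_t\{y:|x+y|<r/s\}\,ds\le C\Theta_{\rho_t}(2r)\le Ce^{\Lambda t}\Theta_{\rho_0}(r).$$
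The left side vanishes for $r=0$. Now repeat the proof of Theorem 1(b).

If $\Psi_{\rho_0}(r)=O(r)$, then $\Theta_{\rho_0}(r)=O(r\log(1/r))$, so the hypothesis holds. Finally, Hölder's inequality gives $\rho_0(A)\le C\|\rho_0\|_{k/(k-1)}\operatorname{diam}A$. ∎

### Noncompact manifolds

**Corollary.** Let $M$ be complete and connected, for example the whole hypercylinder. Let $g'$ be bounded and nonnegative, and let $\rho_0$ be a compactly supported density satisfying (2). Then there is exactly one global solution whose support is bounded on bounded time intervals.

*Proof.* Fix $o\in M$, and let $R(t)$ be the radius of the smallest closed ball about $o$ containing the supports up to time $t$. On the support, $|v_t|\le4\|g'\|_\infty R(t)$. Superposition and Gronwall's lemma give $R(t)\le R(0)e^{4\|g'\|_\infty t}$.

Fix $T$, and choose $R$ larger than this bound at time $T$. Doubling a large compact smooth domain gives a closed Riemannian manifold $M'$ containing an isometric copy of $B(o,3R)$. Minimizing geodesics between points of $B(o,R)$ are the same in $M$ and $M'$, and the support bound holds in both. The two equations therefore have the same solutions up to time $T$. Apply Theorem 1(b) on $M'$. ∎

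## 6. Non-uniqueness

### Proof of Theorem 2

It suffices to treat the circle. Indeed, the product of a circle solution with Lebesgue measure on $(\mathbb R/\mathbb Z)^{n-1}$ is a solution with the same $\Phi_{\rho_0}$, because $d^2$ splits and the transverse velocity vanishes by symmetry. On the circle, $b(x,y)$ is the representative of $y-x$ in $(-\pi,\pi)$.

**The datum.** The integral condition forces $\Phi'(0+)=\infty$. Put $\ell=\pi/8$. Choose $h>0$ on $(0,\ell)$ with integral $1/4$, equal to $\Phi'(2z)$ near $0$ and bounded elsewhere. On $(-\pi,\pi)$ define
$$\rho_0(x)=\frac1{4\ell}\mathbf 1_{\{|x|<\ell\}}+h(|x|-\pi/2)\,\mathbf 1_{\{\pi/2<|x|<\pi/2+\ell\}}.$$
Let $H(z)=\int_0^zh$. For small $r$ we have $\Phi_{\rho_0}(r)=2H(r/2)=\Phi(r)$.

Label the right cluster by mass $\alpha\in(0,1/4)$, and define
$$f(\alpha)=\int_0^{H^{-1}(\alpha)}\frac{dz}{2\pi H(z)},\qquad G(s)=2\pi\int_0^{1/4}(s-f(\beta))_+\,d\beta.$$
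The function $f$ is finite precisely because $1/\Phi$ is integrable. It is continuous and strictly increasing, with $f(0+)=0$.

The function $G$ vanishes on $(-\infty,0]$ and is strictly increasing on $[0,\infty)$. Its derivative
$$G'(s)=2\pi\,|\{\beta:f(\beta)<s\}|$$
is continuous, is at most $\pi/2$, and equals $\pi/2$ for large $s$. Fubini's theorem gives $G(f(\alpha))=H^{-1}(\alpha)$.

**The solutions.** Fix any waiting time $t_0\ge0$. Put $\tau=e^t-e^{t_0}$ and
$$z_t(\alpha)=e^{-t}\big[G(f(\alpha))-G(\tau-f(\alpha))\big].$$
Move the outer clusters along $\pm(\pi/2+z_t(\alpha))$, and the middle cluster along $x\mapsto e^{-t}x$. Let $\rho_t$ be the resulting measure. It starts from $\rho_0$ and is even, so its mean in $(-\pi,\pi)$ is zero.

The bounds on $G$ give
$$\tfrac\pi2e^{-t}<\tfrac\pi2+z_t(\alpha)<\tfrac\pi2+\ell.$$
Thus $b(x,y)=y-x$, except possibly between the two outer clusters. In particular $v_t(x)=-x$ on the middle cluster, as required.

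For the outer clusters, write
$$e^t(z_t(\alpha)+z_t(\beta))=[G(f(\alpha))-G(\tau-f(\beta))]+[G(f(\beta))-G(\tau-f(\alpha))].$$
Both brackets have the sign of $f(\alpha)+f(\beta)-\tau$, which vanishes for at most one $\beta$.

Take $x=\pi/2+z_t(\alpha)$ and $y=-\pi/2-z_t(\beta)$. Then $b(x,y)=y-x+2\pi$ if $z_t(\alpha)+z_t(\beta)>0$, and $b(x,y)=y-x$ if this sum is negative. Consequently,
$$v_t(x)=-x+2\pi\,|\{\beta:f(\alpha)+f(\beta)>\tau\}|=-z_t(\alpha)-G'(\tau-f(\alpha))=\dot z_t(\alpha).$$
The left cluster is symmetric. So $\rho$ is a solution, and it is absolutely continuous by Lemma 5.

Finally, $z_t(\alpha)<0$ exactly when $2f(\alpha)<\tau$. Hence $\rho_t$ charges $(\ell e^{-t},\pi/2)$ exactly when $t>t_0$. Different waiting times therefore give different solutions. ∎

This is non-uniqueness of distributional solutions. We do not assert that each of their velocity fields has a unique flow.

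### Proof of Theorem 3(c)

Take $\Phi(r)=r\log^{1+\eta}(1/r)$ near $0$, and place the circle solutions on a great circle of $\mathbb S^k$. Minimizing arcs of that circle are minimizing in $\mathbb S^k$, so they remain solutions. Also $\Psi_{\rho_0}(r)\le\Phi(Cr)$ for small $r$. ∎

## 7. Consensus: proof of Theorem 4

Write $\theta=d(x,y)$. We have $c\theta\le F'(\theta)\le C\theta$, and $F''$ is essentially bounded. Therefore
$$\operatorname{div}_xb(x,y)=-F''(\theta)-(k-1)F'(\theta)\cot\theta\ \ge\ -C+\frac{c}{\pi-\theta}\mathbf 1_{\{\theta\ge3\pi/4\}}. \tag{8}$$

### Part (a)

We use volume expansion to expel mass from near the antipode. This idea is familiar from the Kuramoto equation; see [12].

**Regularity.** By Lemma 3, $|\nabla_xb|\le C/|x+y|$. Since $k\ge2$ and $b$ is bounded, $b(\cdot,y)\in W^{1,1}$. By rotation equivariance, $x\mapsto\nabla_xb(x,\cdot)$ is continuous into $L^1$. The curve $\rho_t$ is locally bounded, and hence weak-$*$ continuous, in $L^\infty$. Thus $\nabla v$ is jointly continuous, and the flow $X_t$ is $C^1$.

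**Concentration persists.** Let $m_t=\int x\,d\rho_t$. The energy $E(t)=\iint(K-g(0))\,d\rho_t\,d\rho_t$ is comparable to
$$\iint|x-y|^2\,d\rho_t\,d\rho_t=2(1-|m_t|^2).$$
Antipodal pairs form a null set at each time, so the chain rule along the flow gives $\dot E=-2\int|v_t|^2d\rho_t\le0$. Hence $1-|m_t|\le C\varepsilon$ for all $t$.

Put $p_t=m_t/|m_t|$. Using $|b(x,y)|\le C|x-y|$, we obtain
$$\int|y-p_t|^2\,d\rho_t=2(1-|m_t|)\le C\varepsilon,\qquad|\dot p_t|\le C\sqrt{1-|m_t|}\le C\sqrt\varepsilon. \tag{9}$$

**The distant mass decays.** Choose $\delta\le\pi/8$ small, and then $\varepsilon$ small in terms of $\delta$. The following two facts hold.

1. If $d(x,p_t)\ge\pi-\delta$, then $\operatorname{div}v_t(x)\ge1$. Indeed, by (9) at least half the mass is within distance $\delta$ of $p_t$. So (8) gives $\operatorname{div}v_t(x)\ge-C+c/(4\delta)$.
2. If $\delta\le d(X_tx,p_t)\le\pi-\delta$, then $\frac d{dt}d(X_tx,p_t)\le-c\delta$. Indeed, Lemma 3 and (9) give $|v_t-b(\cdot,p_t)|\le C\sqrt\varepsilon/\delta$ in this region. The vector $b(\cdot,p_t)$ points towards $p_t$ and has length at least $c\delta$, while $|\dot p_t|\le C\sqrt\varepsilon$.

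Let $A_t=\{x:d(X_sx,p_s)>\pi-\delta\text{ for all }s\le t\}$. By the first fact, the Jacobian of $X_t$ is at least $e^t$ on $A_t$. So $\operatorname{vol}A_t\le Ce^{-t}$. By the second fact, there is a fixed $T_0$ such that every trajectory starting outside $A_t$ is within $\delta$ of $p_s$ for all $s\ge t+T_0$. Hence
$$\rho_t\{x:d(x,p_t)>\delta\}\le C\|\rho_0\|_\infty e^{-t}. \tag{10}$$

**Convergence.** Since $b(x,y)=F'(\theta)(y-x\cos\theta)/\sin\theta$, symmetrization gives
$$\frac d{dt}|m_t|=\frac12\iint F'(\theta)\tan(\theta/2)\,(x+y)\cdot p_t\;d\rho_t(x)\,d\rho_t(y).$$
The integrand is bounded because $|x+y|=2\cos(\theta/2)$. It is at least $c|x-y|^2$ when both points are within $\delta$ of $p_t$. By (10),
$$\frac d{dt}|m_t|\ge c(1-|m_t|)-C\|\rho_0\|_\infty e^{-t}.$$
So $1-|m_t|$ decays exponentially. By (9), $p_t$ converges exponentially and (4) follows.

### Part (b)

Let $\Omega\subset(\mathbb S^k)^N$ be the open set of configurations with no antipodal pair. On $\Omega$ the particle system is
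$$\dot{\mathbf x}=-\nabla U(\mathbf x),\qquad U=\frac1N\sum_{i<j}F(d(x_i,x_j)).$$

**Almost no trajectory leaves $\Omega$ in finite time.** Summing Lemma 1 over pairs shows that any two trajectories satisfy
$$|\mathbf x(0)-\tilde{\mathbf x}(0)|\le e^{Ct}|\mathbf x(t)-\tilde{\mathbf x}(t)|.$$
Speeds are bounded. So, among trajectories exiting by time $T$, the initial point is a Lipschitz function of the pair (exit time, exit point). These pairs lie in a set of dimension $1+Nk-k<Nk$. The corresponding initial points therefore form a null set.

**Every remaining trajectory converges.** Kurdyka's theorem [13] states that gradient trajectories of a bounded $C^1$ function on a bounded open Euclidean set have finite length, provided the function is definable in an o-minimal structure. Apply it to $U(x_1/|x_1|,\dots,x_N/|x_N|)$, on the set where $\frac12<|x_i|<2$ and the normalized configuration lies in $\Omega$. This function is definable in $\mathbb R_{\rm an}$, and its Euclidean gradient on $\Omega$ is $\nabla U$.

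**Almost no limit lies outside $\Omega$.** Along a trajectory with such a limit, (8) shows that $\operatorname{div}(-\nabla U)\to+\infty$. So the Jacobian of the flow tends to infinity. The flow is injective, so the integral of its Jacobian is at most $\operatorname{vol}((\mathbb S^k)^N)$. By Fatou's lemma, these initial points form a null set.

**Non-consensus equilibria in $\Omega$ are unstable.** We use the second-variation argument of Markdahl, Thunberg and Gonçalves [14], who treated smooth couplings. For $e\in\mathbb R^{k+1}$, let $V_e$ be the vector field with components $e-(e\cdot x_i)x_i$. For a pair $x,y$ at distance $\theta\in(0,\pi)$,
$$V_e\theta=-\tan(\theta/2)\,e\cdot(x+y).$$
Put $\psi(\theta)=F'(\theta)\tan(\theta/2)$. Summing over an orthonormal basis gives
$$\sum_eV_e^2F(\theta)=2\psi'(\theta)\sin\theta-2k\psi(\theta)=2\tan(\theta/2)\big[F''(\theta)\sin\theta-(k-1)F'(\theta)\big]<0.$$
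Coinciding pairs contribute zero. At a critical point, $V_e^2U=\operatorname{Hess}U(V_e,V_e)$. Thus $\operatorname{Hess}U$ has a negative eigenvalue at every non-consensus critical point in $\Omega$.

By the centre-stable manifold theorem, each such point has a neighbourhood in which all forward-trapped trajectories lie in a $C^1$ submanifold of positive codimension. Countably many of these neighbourhoods cover all such critical points. Integer-time flow maps are local diffeomorphisms, so the initial points converging to these critical points form a null set.

Every limit in $\Omega$ is a critical point, so this proves (b).

### Part (c)

Take a configuration for which the conclusion of (b) holds, with empirical solution $\rho^N_t$. Choose $T$ such that $|\int x\,d\rho_T^N|>1-\varepsilon/2$.

On $[0,T]$, all the quantities $|x_i+x_j|$ are bounded below. By Lemma 3, Lemma 4 applies to $\rho^N$ with $\Theta(r)=r$. Hence every solution $\sigma$ starting in a small open $W_1$-ball about $\rho_0^N$ satisfies $|\int x\,d\sigma_T|>1-\varepsilon$. If $\sigma_0$ is a bounded density, then so is $\sigma_T$, and (a) applies from time $T$.

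The union of these balls is open. It is dense because empirical measures are dense in $\mathcal P(\mathbb S^k)$ and, by (b), the admissible configurations are dense for each $N$. ∎
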